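\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PT{\mathsf{P}}
\def\NP{\mathsf{NP}}
\def\coNP{\mathsf{CoNP}}
\def\FP{\mathsf{FP}}
\def\E{\mathsf{E}}
\def\NE{\mathsf{NE}}
\def\tfnp{\mathsf{TFNP}}
\def\taut{\mathsf{TAUT}}
\def\sat{\mathsf{SAT}}
\def\con{\mathsf{CON}}
\def\conN{\mathsf{CON^N}}
\def\disconp{\mathsf{DisjCoNP}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\C{\mathcal{C}}

\title{Short proofs of the oracle separations of conjectures about incompleteness in the finite domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of two theorems of Khaniki:
\begin{enumerate}
\item Relative to an oracle $\V$, $\E=\NE$ and no disjoint $\coNP$ pair is complete. Our construction follows a fixed schedule and needs one counting inequality.
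\item Relative to an oracle $\W$, $\tfnp=\FP$ and $\taut$ has no nonuniform p-optimal proof system. Our construction has one kind of requirement and uses no Kolmogorov complexity.
\end{enumerate}
By these theorems, there is no relativizing implication in either direction between the existence of a p-optimal proof system for $\taut$ and the existence of a complete $\tfnp$ problem.
\end{abstract}

\section{Introduction}

Two basic open questions of proof complexity are whether there is a strongest propositional proof system and whether there is a hardest total $\NP$ search problem. Pudl\'ak \cite{pu17} conjectured that both answers are negative. He placed these conjectures in two branches of related statements and asked for oracles that separate them. Khaniki \cite{kh19} separated the two branches from each other with oracles $\V$ and $\W$. Oracles for other combinations of the conjectures were built later, for example in \cite{do20,eeg22}, by more elaborate constructions.

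In this paper we reprove both of Khaniki's theorems in full. The larger change concerns $\W$. The proof in \cite{kh19} adapts the Kolmogorov generic oracles of \cite{bfkrv10}. It works at lengths that are towers of two, alternates between requirements for proof systems and for search problems, and bounds the running time of its search algorithm by an incompressibility argument. We use two observations instead. First, one string is enough to make a proof system unsound, so the constructed set needs at most one string of each length. The time bound is then immediate. Second, soundness of a proof system is a special case of totality. So it suffices to destroy totality whenever possible, and proof systems do not appear in the construction at all.

The search algorithm itself is not new. It is the standard algorithm for sparse generic oracles (see \cite{fr02,ffnr03}), and versions of it are used in \cite{bfkrv10,kh19}. The idea of adding an unqueried string goes back to \cite{bgs75}, and our hard tautologies are essentially those of \cite{kh19}. Oracles without optimal proof systems appear already in \cite{bg98}, and sparse ones are built in \cite{eg25}.

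For $\V$ we keep Khaniki's ingredients: his $\coNP$ pairs, long code words for $\NE$, and diagonalization on an input that the coding has not touched. What we simplify is their arrangement. Stage $n$ codes the inputs of length $n$ by one maximal choice and then diagonalizes once, with the same time bound $2^n$ for both tasks. This removes the choice of a sufficiently large length at each stage, the separate treatment of the queries of the reduction, and the auxiliary family of forcing conditions.

Section 2 fixes the definitions. Section 3 contains the two constructions and the resulting separations. The only outside result used in the constructions is that $\PT^H=\NP^H$ for some oracle $H$ \cite{bgs75}.

\section{Preliminaries}

An oracle is a set of binary strings, identified with its characteristic function. We write $X^{<m}$ for the set of strings in $X$ of length less than $m$, and $X\oplus Y$ for $\{0x:x\in X\}\cup\{1y:y\in Y\}$. A computation of $t$ steps makes at most $t$ queries, each of length at most $t$.

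Let $N_0,N_1,\dots$ list the nondeterministic polynomial time oracle machines, and let $F_0,F_1,\dots$ list the deterministic polynomial time oracle transducers. Each has a polynomial time bound that holds for all oracles. We call $N_i$ \emph{total relative to $X$} if $N_i^X$ accepts every string. Relative to an oracle, all machines in the definitions below, including the reductions, may query it.

\subsection{Total search problems}

A $\tfnp$ problem is given by a polynomial $q$ and a polynomial time relation $R$ such that every $x$ has a \emph{solution}, that is, a string $y$ with $|y|\le q(|x|)$ and $R(x,y)$. The equation $\tfnp=\FP$ means that for each such problem some polynomial time function maps every $x$ to a solution. A $\tfnp$ problem is \emph{complete} if every $\tfnp$ problem can be solved in polynomial time with access to its solutions. The conjecture $\tfnp_c$ says that no problem is complete.

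\subsection{Proof systems}

Relativized propositional formulas may contain, besides constants and the usual connectives, a connective $\alpha(\phi_1,\dots,\phi_r)$ of any arity \cite{bg98}. Relative to $X$ it is true iff the truth values of $\phi_1,\dots,\phi_r$ form a string in $X$. The sets of tautologies and of satisfiable formulas relative to $X$ are $\taut^X$ and $\sat^X$.

\begin{definition}
A \emph{proof system} for a set $C$ is a polynomial time function $P$ with range $C$. If $P(\pi)=\phi$, then $\pi$ is a \emph{$P$-proof} of $\phi$. The system $P$ is \emph{nonuniform p-optimal} if for every proof system $Q$ for $C$ there is a function $f$, with polynomially bounded output length, such that $P(f(\pi))=Q(\pi)$ for all $\pi$. It is \emph{p-optimal} if $f$ can always be taken in $\FP$.
\end{definition}

The conjectures $\con$ and $\conN$ say that $\taut$ has no p-optimal proof system and no nonuniform p-optimal proof system, respectively. Thus $\conN$ implies $\con$. The conjecture $\sat_c$ says that $\sat$ has no p-optimal proof system.

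\subsection{Disjoint $\coNP$ pairs}

\begin{definition}
A \emph{disjoint $\coNP$ pair} is a pair of disjoint sets in $\coNP$. A pair $(L_0,L_1)$ \emph{reduces} to $(A_0,A_1)$ if some $f\in\FP$ satisfies $f(L_0)\subseteq A_0$ and $f(L_1)\subseteq A_1$. A disjoint $\coNP$ pair is \emph{complete} if all such pairs reduce to it.
\end{definition}

The conjecture $\disconp_c$ says that no pair is complete. The following known implications are needed only for Corollary \ref{cor}.

\begin{theorem}\label{known}
The following statements hold, with proofs that relativize to every oracle:
\begin{enumerate}
\item (\cite{kp89}) If $\E=\NE$, then $\taut$ has a p-optimal proof system.
\item (\cite{km00}) If $\tfnp=\FP$, then $\sat$ has a p-optimal proof system.
\item (\cite{bkm09,pu17}) $\disconp_c$ implies $\tfnp_c$, and $\tfnp_c$ implies $\sat_c$.
\end{enumerate}
\end{theorem}

\section{Relativized worlds}

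For the first oracle we repeatedly extend a finite partial function $p$ from strings to $\{0,1\}$, starting with the empty function. To \emph{fill} a finite set is to give all its strings the value $1$. If an oracle $X$ extends $p$, then to \emph{preserve} a computation relative to $X$ is to add to $p$ the values of $X$ on the queries of that computation. A preserved computation is valid relative to every oracle that extends the new $p$.

\begin{theorem}[\cite{kh19}]\label{thmV}
There is an oracle $\V$ relative to which $\E=\NE$ and no disjoint $\coNP$ pair is complete.
\end{theorem}

\begin{proof}
Let $K^X$ be the set of strings $u=1^e01^r0x$ such that the $e$-th nondeterministic oracle machine, with oracle $X$, has an accepting computation on $x$ of at most $2^{|u|}$ steps. Call such a computation a \emph{witness} for $u$. Every set in $\NE^X$ reduces to $K^X$ by a map $x\mapsto 1^e01^{d|x|+d}0x$ with $e$ and $d$ constant. This map increases length only linearly, so $K^X\in\E^X$ implies $\E^X=\NE^X$.

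For a string $u$, a bit $b$, and a string $z$ of length $3n$ with $n\ge1$, put
\[
c(u)=0^{2^{|u|}}1u,\qquad B_b(z)=\{1bzy:|y|=3n\}.
\]
We call $c(u)$ a \emph{code word} and $B_b(z)$ a \emph{block of level $n$}. The blocks are pairwise disjoint and contain no code words.

\medskip\noindent\textbf{Construction.}
At stage $n=1,2,\dots$, let $i_0,i_1,k$ be the exponents of $2,3,5$ in the prime factorization of $n$. For $b\in\{0,1\}$, let $T_b$ be the oracle machine that on input $z$ computes $F_k(z)$ and runs $N_{i_b}$ on the result. The stage is \emph{active} if the time bounds of $T_0$ and $T_1$ on inputs of length $3n$ are at most $2^n$. We perform three steps.
\begin{enumerate}
\item Among the oracles extending $p$, choose an $X$ for which $K^X$ has the most strings of length $n$. Preserve one witness for each of these strings. Then set $p(c(u))=K^X(u)$ for every $u$ of length $n$.
\item Skip this step unless the stage is active. Choose $z$ of length $3n$ such that $p$ is undefined on all of $B_0(z)\cup B_1(z)$.
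\begin{enumerate}
\item If there are a bit $b$ and an oracle $Y$ extending $p$ such that $B_b(z)\subseteq Y$ and $T_b^Y$ accepts $z$, choose one such pair. Fill $B_b(z)$ and preserve one accepting computation of $T_b^Y$ on $z$.
\item Otherwise, fill both $B_0(z)$ and $B_1(z)$.
\end{enumerate}
\item Give the value $0$ to all strings in blocks of level $n$ that still have no value.
\end{enumerate}
Let $\V$ be the set of strings that receive the value $1$. It extends $p$ at every moment of the construction.

At any moment of stage $n$, the computations preserved so far have queried at most
\[
\sum_{j=1}^n(2^j+1)2^j<8^n
\]
strings, all of length at most $2^n$. Such queries are the only way in which the code words and blocks of stage $n$ can receive values ahead of time. The code words in step 1 are longer than $2^n$, so they are still undefined when we set them. There are $8^n$ candidates for $z$, so the choice in step 2 is possible. Finally, a block of level $n$ has $8^n$ strings, so one of them receives $0$ in step 3 unless the block was filled. Hence \emph{a block is contained in $\V$ iff it was filled in step 2}.

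\medskip\noindent\textbf{The collapse.}
Let $X$ be the oracle chosen in step 1 of stage $n$. Every string of length $n$ in $K^X$ is in $K^\V$, because a witness was preserved. Since $\V$ was among the oracles from which $X$ was chosen, $K^\V$ has no further strings of length $n$. Therefore $u\in K^\V$ iff $c(u)\in\V$, which gives $K^\V\in\E^\V$.

\medskip\noindent\textbf{No pair is complete.}
Let $(A_0,A_1)$ be a disjoint $\coNP^\V$ pair, where $N_{i_b}^\V$ accepts the complement of $A_b$. Let $D$ be the set of $n\ge1$ in which $2$ and $3$ have exponents $i_0$ and $i_1$. Define the $\coNP^\V$ sets
\[
L_b=\{z:\ |z|=3n\text{ for some }n\in D,\text{ and }B_b(z)\subseteq\V\}\qquad(b=0,1).
\]
Suppose that case (b) occurs at a stage $n\in D$. Then $\V$ extends $p$ and contains both blocks. As case (a) failed, neither $T_0^\V$ nor $T_1^\V$ accepts $z$. This means $F_k^\V(z)\in A_0\cap A_1$, which is impossible. So each stage in $D$ fills at most one block, and $L_0\cap L_1=\varnothing$.

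Now let $k$ be arbitrary. The stages $n=2^{i_0}3^{i_1}5^k7^r$ lie in $D$ and all use the same machines $T_0,T_1$, so they are active for large $r$. Case (a) occurs at such a stage, and it gives $b$ and $z$ with $z\in L_b$ and $F_k^\V(z)\notin A_b$. Thus no $F_k^\V$ reduces $(L_0,L_1)$ to $(A_0,A_1)$.
\end{proof}

For the second oracle we use conditions of a different kind. A single number $m$ tells both how much of the set is already fixed and which lengths may still be used.

\begin{definition}
A set of strings is \emph{thin} if it has at most one string of each length. Let $m\ge1$, and let $G$ be a thin set of strings of length less than $m$. Then $[G,m]$ is the class of all thin sets $X$ such that $X^{<m}=G$ and every string in $X\setminus G$ has length divisible by $m$.
\end{definition}

\begin{theorem}[\cite{kh19}]\label{thmW}
There is an oracle $\W$ relative to which $\tfnp=\FP$ and $\taut$ has no nonuniform p-optimal proof system.
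\end{theorem}

\begin{proof}
Fix an oracle $H$ with $\PT^H=\NP^H$.

\medskip\noindent\textbf{Construction.}
We define classes $\C_i=[S_i,m_i]$, starting with $S_0=\varnothing$ and $m_0=1$. If $N_i^{H\oplus X}$ rejects some input $x$ for some $X\in\C_i$, choose such $X$ and $x$, and let $t\ge2$ be an integer that bounds the running time of $N_i$ on $x$. Otherwise let $X=S_i$ and $t=2$. In both cases put
\[
m_{i+1}=t\,m_i,\qquad S_{i+1}=X^{<m_{i+1}}.
\]
Finally, let $S=\bigcup_iS_i$ and $\W=H\oplus S$.

Since $X\in\C_i$ and $m_i$ divides $m_{i+1}$, we have $S_i\subseteq S_{i+1}$ and $\C_{i+1}\subseteq\C_i$. So $S$ is the union of the increasing chain $S_i\subseteq S_{i+1}\subseteq\cdots$ of members of $\C_i$, and hence $S\in\C_i$ for every $i$. In particular, $S$ agrees with the set $X$ chosen for $N_i$ on all strings shorter than $m_{i+1}$. If a rejected input $x$ was chosen, then $N_i^\W$ therefore rejects it too. This proves:
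\begin{equation}\tag{$*$}
\text{if $N_i$ is total relative to $\W$, then it is total relative to $H\oplus X$ for all $X\in\C_i$.}
\end{equation}
We apply $(*)$ twice, first removing strings from $S$ and then adding one.

\medskip\noindent\textbf{The collapse.}
Given a $\tfnp^\W$ problem, let $N_i$ be the machine that guesses a solution and verifies it. This machine is total relative to $\W$, and it suffices to find an accepting computation of $N_i^\W$ on a given input $x$. Start with the fixed finite set $G=S_i$ and repeat the following.
\begin{enumerate}
\item Find an accepting computation of $N_i^{H\oplus G}$ on $x$.
\item Ask $\W$ all queries of this computation. If all answers agree, output the computation. Otherwise one of the queries is $1y$ with $y\in S\setminus G$; add $y$ to $G$.
\end{enumerate}
Throughout, $S_i\subseteq G\subseteq S$. This justifies the last sentence of step 2. It also gives $G\in\C_i$, so the computation sought in step 1 exists by $(*)$. Given $x$ and the list $G$, the question whether a sequence of nondeterministic choices extends to such a computation is in $\NP^H=\PT^H$. So prefix search performs step 1 in time polynomial in the size of $x$ and $G$.

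Let $t$ be the time bound of $N_i$ on $x$. Each unsuccessful round adds to $G$ a new string from $S^{<t}$, and there are at most $t$ such strings because $S$ is thin. Hence the algorithm stops within $t+1$ rounds and runs in polynomial time.

\medskip\noindent\textbf{No proof system is optimal.}
Let $P=F_k^\W$ be a proof system for $\taut^\W$. Let $N_i$ be a machine that rejects exactly the pairs $\langle\pi,y\rangle$ such that $F_k(\pi)$ is a formula and $y$ is an assignment that falsifies it. Here $N_i$ uses its own oracle both to run $F_k$ and to evaluate the formula. Since $P$ outputs only tautologies, $N_i$ is total relative to $\W$. Put
\[
I=\{m_i+r\,m_{i+1}:r\ge1\},\qquad \theta_n=\neg\alpha(1,v_1,\dots,v_n).
\]
Relative to $H\oplus X$, the assignments falsifying $\theta_n$ are exactly the strings of length $n$ in $X$.

Let $n\in I$. Then $n>m_{i+1}$ and $m_{i+1}$ does not divide $n$. As $S\in\C_{i+1}$, the set $S$ has no string of length $n$, and so $\theta_n\in\taut^\W$. On the other hand $m_i$ divides $n$, so $S\cup\{y\}\in\C_i$ for every $y$ of length $n$.

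Let $\pi$ be a $P$-proof of $\theta_n$. Suppose that $F_k^\W$ on input $\pi$ does not query $1y$, for some $y$ of length $n$. Relative to $H\oplus(S\cup\{y\})$, the output of $F_k$ is then still $\theta_n$, and $y$ falsifies it. So $N_i$ rejects $\langle\pi,y\rangle$ relative to this oracle, contrary to $(*)$. Hence $F_k^\W$ makes at least $2^n$ queries on $\pi$. Since $F_k$ runs in polynomial time, the $P$-proofs of $\theta_n$ for $n\in I$ have length $2^{\Omega(n)}$.

Define $Q(0\pi)=P(\pi)$ for all $\pi$ and $Q(1^n)=\theta_n$ for $n\in I$, and let $Q$ map all other strings to a fixed tautology. Then $Q$ is a proof system for $\taut^\W$ in which each $\theta_n$ with $n\in I$ has a proof of length $n$. Therefore $P$ is not nonuniform p-optimal.
\end{proof}

The independence of the two branches follows as in \cite{kh19}.

\begin{corollary}[\cite{kh19}]\label{cor}
Let $\mathsf{A}$ be one of $\con$, $\conN$, and let $\mathsf{B}$ be one of $\sat_c$, $\tfnp_c$, $\disconp_c$. Then $\mathsf{B}\wedge\neg\mathsf{A}$ holds relative to $\V$, and $\mathsf{A}\wedge\neg\mathsf{B}$ holds relative to $\W$.
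\end{corollary}

\begin{proof}
Recall that $\conN$ implies $\con$. For $\V$, combine Theorem \ref{thmV} with parts 1 and 3 of Theorem \ref{known}. For $\W$, combine Theorem \ref{thmW} with parts 2 and 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgs75} T. Baker, J. Gill and R. Solovay. Relativizations of the P =? NP question. \emph{SIAM Journal on Computing} 4 (1975), 431--442.

\bibitem{bg98} S. Ben-David and A. Gringauze. On the existence of propositional proof systems and oracle-relativized propositional logic. ECCC report TR98-021, 1998.

\bibitem{bkm09} O. Beyersdorff, J. K\"obler and J. Messner. Nondeterministic functions and the existence of optimal proof systems. \emph{Theoretical Computer Science} 410 (2009), 3839--3855.

\bibitem{bfkrv10} H. Buhrman, L. Fortnow, M. Kouck\'y, J. D. Rogers and N. Vereshchagin. Does the polynomial hierarchy collapse if onto functions are invertible? \emph{Theory of Computing Systems} 46 (2010), 143--156.

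\bibitem{do20} T. Dose. An oracle separating conjectures about incompleteness in the finite domain. \emph{Theoretical Computer Science} 809 (2020), 466--481. arXiv:1904.06175.

\bibitem{eg25} F. Egidy and C. Gla{\ss}er. Optimal proof systems for complex sets are hard to find. In \emph{Proceedings of STOC 2025}. arXiv:2408.07408.

\bibitem{eeg22} A. Ehrmanntraut, F. Egidy and C. Gla{\ss}er. Oracle with $\mathrm{P}=\mathrm{NP}\cap\mathrm{coNP}$, but no many-one completeness in UP, DisjNP, and DisjCoNP. arXiv:2203.11079, 2022.

\bibitem{ffnr03} S. Fenner, L. Fortnow, A. Naik and J. Rogers. Inverting onto functions. \emph{Information and Computation} 186 (2003), 90--103.

\bibitem{fr02} L. Fortnow and J. Rogers. Separability and one-way functions. \emph{Computational Complexity} 11 (2002), 137--157.

\bibitem{kh19} E. Khaniki. New relations and separations of conjectures about incompleteness in the finite domain. arXiv:1904.01362, 2019; \emph{Journal of Symbolic Logic} 87 (2022), doi:10.1017/jsl.2021.99. Our comparisons refer to Section 5 of the arXiv version.

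\bibitem{km00} J. K\"obler and J. Messner. Is the standard proof system for SAT p-optimal? In \emph{Proceedings of FSTTCS 2000}, LNCS 1974, 361--372.

\bibitem{kp89} J. Kraj\'{\i}\v{c}ek and P. Pudl\'ak. Propositional proof systems, the consistency of first order theories and the complexity of computations. \emph{Journal of Symbolic Logic} 54 (1989), 1063--1079.

\bibitem{pu17} P. Pudl\'ak. Incompleteness in the finite domain. \emph{Bulletin of Symbolic Logic} 23 (2017), 405--441.

\end{thebibliography}

\end{document}
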